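\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Stronger Maximin Share Guarantees for Conflicting Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible items to $n$ agents with additive
valuations, where every bundle must be independent in a conflict graph of
maximum degree $\Delta<n$. Hummel and Hetland proved that each agent can be
guaranteed more than $1/3$ of her maximin share (MMS). Hummel later raised this
to $n/(2n-1)$, which tends to $1/2$ as $n$ grows. We show that for every
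$\Delta$ and every $\eps>0$, a $(1-1/e-\eps)$-approximate MMS allocation exists
once $n$ is large enough. We also show that for all $n\ge3$, a
$c/(2c-1)$-approximate MMS allocation exists, where $c=\min\{\chi,n-1\}$ and
$\chi\ge2$ is the chromatic number of the graph. This always exceeds
$n/(2n-1)$, and it equals $2/3$ for bipartite graphs.
\end{abstract}

\section{Introduction}

When indivisible items are shared out, some pairs of them may be impossible to
hold at once, such as two shifts on the same evening. These restrictions form a
\emph{conflict graph} on the items, and an allocation is then a proper coloring
of the graph with one color per agent. We measure fairness by the \emph{maximin
share} (MMS) of Budish~\cite{Budish}, the largest value an agent can place in
every bundle of a feasible allocation. The question is how large a fraction of
this share can be given to all agents simultaneously.

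Hummel and Hetland~\cite{HH} posed this question for instances where the number
of agents, $n$, exceeds the maximum degree, $\Delta$. The best general answer
we know of is $n/(2n-1)$, due to Hummel~\cite{Hummel}. That bound makes no use
of the structure of the graph. It falls toward $1/2$ as agents are added, even
when no item has more than three conflicts.

\paragraph{Our contributions.}
We show that for no fixed degree does the true guarantee fall toward $1/2$. For
a conflict graph with chromatic number $\chi$ and $1\le\Delta<n$, we prove that
\begin{enumerate}
\item[(i)] if $n\ge3$, there is a $c/(2c-1)$-approximate MMS allocation, where
$c=\min\{\chi,n-1\}$ (Theorem~\ref{thm:colors}); and
\item[(ii)] if $n\ge n_0(\Delta,\eps)$, there is a $(1-1/e-\eps)$-approximate
MMS allocation, whatever the chromatic number (Theorem~\ref{thm:many}).
\end{enumerate}
The first bound is strictly larger than $n/(2n-1)$ throughout its range. The
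second is about $0.632$, and for fixed $\eps$ it allows $\Delta$ to grow as a
small power of $\log n$. On the way, we obtain a guarantee arbitrarily close to
$2/3$ with only $O(\Delta)$ agents, provided that enough of them do not have
close to $n$ very valuable items (Corollary~\ref{cor:flexible}).
Table~\ref{tab} compares the main results with earlier ones. Our results
concern existence. They do not give a constant above $1/2$ that holds for all
pairs $n>\Delta$ at once.

\begin{table}[ht]
\centering
\caption{Guaranteed fraction of the maximin share, in the limit $n\to\infty$}
\label{tab}
\medskip
\begin{tabular}{@{}lccc@{}}
\toprule
Conflict graph & Hummel and Hetland~\cite{HH} & Hummel~\cite{Hummel} & This paper\\
\midrule
Bipartite & $1/2$ & $1/2$ & $2/3$\\
$3$-colorable & $1/2$ & $1/2$ & $3/5$\\
$4$-colorable (e.g., planar) & $4/9$ & $1/2$ & $4/7$\\
Any fixed maximum degree & ${>}\,1/3$ & $1/2$ & $1-1/e$\\
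\bottomrule
\end{tabular}
\end{table}

\paragraph{Prior work.}
Conflict graphs were brought into fair allocation by Chiarelli et
al.~\cite{Chiarelli}, who studied the egalitarian objective. For $n>\Delta$,
Hummel and Hetland~\cite{HH} proved MMS guarantees of $1$ for $n\le2$ and $2/3$
for $n=3$. For $n\ge4$, their theorem gives $n/(2n-1)$ if $\chi=2$ and
$\chi/(3\chi-3)$ if $\chi\ge3$. The independent sets of a graph form a
hereditary set system, and for such systems Li and Vetta~\cite{LV} obtained
$11/30$ and Hummel~\cite{Hummel} obtained $n/(2n-1)$. More recent work on
conflict graphs has concentrated on envy-freeness and
equitability~\cite{BV,Equbal,Haviv,MS}. Maximin shares with many agents are
also the subject of~\cite{FG,Hummel23}; we use no results from these papers.

Our starting point is Hummel's analysis~\cite{Hummel} of the lone divider
method of Aigner-Horev and Segal-Halevi~\cite{AS}. That analysis discards each
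part of an agent's MMS partition that has lost too much value. We reuse what
remains of these parts, as is done without conflicts in proofs of the $2/3$
guarantee~\cite{AS,KPW}. One of our tools for this is bag filling on color
classes, taken from~\cite{HH}. Theorem~\ref{thm:many} needs a further idea:
when reuse may fail, there is a wide choice of which agents should do without a
valuable single item. To exploit that choice, we combine the shifting
technique~\cite{HM}, the removal of correlations by conditioning~\cite{BRS,RT},
and contention resolution~\cite{FV}, the last in the random-order form of Lee
and Singla~\cite{LS}.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$.

\begin{definition}
An \emph{instance} $(N,M,V,G)$ consists of a set $N$ of $n$ agents, a finite
set $M$ of items, a family $V$ of additive valuations
$v_i:2^M\to\mathbb{R}_{\ge0}$, and a graph $G$ on $M$. A \emph{feasible
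allocation} is a partition $\langle A_1,\dots,A_n\rangle$ of $M$ into possibly
empty independent sets of $G$.
\end{definition}

We abbreviate $v_i(\{j\})$ as $v_{ij}$. The maximum degree and chromatic number
of $G$ are $\Delta$ and $\chi$, and $\Gamma(S)$ is the set of items with a
neighbor in $S$. Throughout, we assume $1\le\Delta<n$, so that
$2\le\chi\le\Delta+1\le n$. Any $n$ disjoint independent sets can then be
extended to a feasible allocation, since a missing item has neighbors in at
most $\Delta$ of them. We may therefore leave items unallocated.

\begin{definition}
The \emph{maximin share} of agent $i$ is $\mu_i=\max_A\min_{\ell}v_i(A_\ell)$,
where $A$ ranges over the feasible allocations. A maximizer is an \emph{MMS
partition} for $i$. A feasible allocation $A$ is \emph{$\alpha$-approximate
MMS} if $v_i(A_i)\ge\alpha\mu_i$ for all $i\in N$.
\end{definition}

Call an instance \emph{normalized} if each agent $i$ has a fixed partition of
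$M$ into independent sets $P_{i1},\dots,P_{in}$, her \emph{parts}, with
$v_i(P_{i\ell})=1$ for all $\ell$. The following reduction is standard.

\begin{lemma}[Normalization]\label{lem:norm}
Fix $G$ and $n$. If every normalized instance has a feasible allocation giving
each agent a value of at least $\alpha$, then every instance has an
$\alpha$-approximate MMS allocation.
\end{lemma}

\begin{proof}
If all shares are zero, any feasible allocation will do. Otherwise, since an
agent with share zero is content with any bundle, we may replace her valuation
by that of an agent with a positive share. Now fix an MMS partition
$P_{i1},\dots,P_{in}$ for each $i$, and let $v'_{ij}=v_{ij}/v_i(P_{i\ell})$ for
$j\in P_{i\ell}$. The new instance is normalized, and $v'_i\le v_i/\mu_i$.
\end{proof}

We use two known results. The first is a special case of the condition of
Aigner-Horev and Segal-Halevi for the existence of an \emph{envy-free
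matching}.

\begin{lemma}[\cite{AS}]\label{lem:efm}
Consider a bipartite graph between $t\ge1$ agents and $t$ bundles, in which
some agent is adjacent to every bundle. Then there is a nonempty matching such
that no unmatched agent is adjacent to a matched bundle.
\end{lemma}

Note that such a matching covers every agent who is adjacent to all the
bundles.

\begin{lemma}[Efron--Stein inequality; see {\cite[Theorem~3.1]{BLM}}]\label{lem:es}
Let $F$ be a bounded function of independent random variables
$\xi_1,\dots,\xi_t$. Then $\Var F\le\sum_{h=1}^t\Ex[\Var_hF]$, where $\Var_h$
is the variance over $\xi_h$ with all the other variables held fixed.
\end{lemma}

\section{Maximin Shares Beyond One Half}

In this section, all instances are normalized and $1/2<\alpha\le2/3$. We first
describe when a partial allocation can be extended. We then show that this is
possible if the graph has few colors, or if some waiting agent has many parts
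made up of small items. Finally, we deal with the agents who have few such
parts.

\subsection{Safe Allocations}\label{sec:safe}

Agent $i$ \emph{accepts} a set $B$ if $v_i(B)\ge\alpha$. An item $j$ is
\emph{large} for her if she accepts $\{j\}$. One of her parts is \emph{plain}
if it contains no item that is large for her, and $s_i$ denotes the number of
her plain parts. As $\alpha>1/2$, no part contains two large items, so exactly
$n-s_i$ items are large for $i$.

\begin{definition}
A \emph{safe allocation} gives pairwise disjoint independent bundles to some of
the agents, said to be \emph{served}, so that each served agent accepts her own
bundle, and every allocated bundle that is accepted by an unserved agent
consists of a single item. It is \emph{extendable} if one or more further
agents can be served, without changing the existing bundles, so that the result
is again safe.
\end{definition}

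Our aim is a safe allocation that serves everyone. For the rest of this
subsection, fix a safe allocation and an unserved agent $i$. Let $k$ be the
number of allocated bundles that $i$ does not accept, and let $D$ be their
union, so that $v_i(D)\le k\alpha$. Each of the other allocated bundles is a
single large item for $i$. Hence the unallocated items of a plain part $P$ are
exactly $P\setminus D$, which we call the \emph{remnant} of $P$.

\begin{lemma}\label{lem:extend}
If the union of the remnants contains at least $s_i-k$ disjoint independent
sets accepted by $i$, then the allocation is extendable.
\end{lemma}

\begin{proof}
Let $h$ be the number of allocated bundles that $i$ accepts, so that $t=n-k-h$
agents are unserved. No item of $D$ is large for $i$, so $n-s_i-h$ of her large
items are unallocated. Taking these as singletons, along with the given sets,
we have at least $t$ disjoint independent sets of unallocated items, all
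accepted by $i$. Keep $t$ of them, join each unserved agent to those she
accepts, and allocate according to the matching of Lemma~\ref{lem:efm}. No
agent who remains unserved accepts any of the new bundles, so the result is
safe.
\end{proof}

Call a plain part \emph{depleted} if $i$ does not accept its remnant, and write
the number of depleted parts as $k+d$. The remaining plain parts supply
$s_i-k-d$ accepted sets. If $d\le0$, Lemma~\ref{lem:extend} applies at once.
If $d\ge1$, we must find $d$ more sets. In that case, let $W$ be the union of
the remnants of the depleted parts. Each depleted part has lost more than
$1-\alpha$, and the total loss is at most $k\alpha$. Therefore
\begin{align}
(k+d)(1-\alpha)&<k\alpha,\label{eq:count}\\
v_i(W)&\ge d+k(1-\alpha).\label{eq:value}
\end{align}
One source of new sets is the bag filling procedure of~\cite{HH}.

\begin{lemma}\label{lem:bags}
If $d\ge1$, the graph $G[W]$ is $c$-colorable and
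$v_i(W)\ge\bigl(2(d-1)+c\bigr)\alpha$, then the allocation is extendable.
\end{lemma}

\begin{proof}
Within each color class of $G[W]$, put items into a bag until $i$ accepts it,
then close the bag and start another. Every item of $W$ is worth less than
$\alpha$, so each closed bag is worth less than $2\alpha$. Less than $\alpha$
is left over in each class. If fewer than $d$ bags were closed, we would have
$v_i(W)<(2(d-1)+c)\alpha$. Thus we obtain the $d$ sets needed for
Lemma~\ref{lem:extend}.
\end{proof}

\subsection{Few Colors}

By \eqref{eq:count}, a shortfall can only arise after many bundles have been
allocated. By \eqref{eq:value}, much value has then accumulated in $W$. This
balance gives our first theorem.

\begin{lemma}\label{lem:colors}
Let $c\ge2$ be an integer and $\alpha=c/(2c-1)$. If a safe allocation leaves
some agent unserved, and the unallocated items induce a $c$-colorable graph,
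then the allocation is extendable.
\end{lemma}

\begin{proof}
Take any unserved agent $i$, with $k$, $d$ and $W$ as above. We may assume
$d\ge1$. Since $1-\alpha=(c-1)/(2c-1)$, inequality \eqref{eq:count} says that
$k>d(c-1)$. By \eqref{eq:value},
\[
v_i(W)>d+\frac{d(c-1)^2}{2c-1}=dc\alpha\ge\bigl(2(d-1)+c\bigr)\alpha,
\]
where the last step is equivalent to $(d-1)(c-2)\ge0$. Now apply
Lemma~\ref{lem:bags}.
\end{proof}

\begin{theorem}\label{thm:colors}
Every instance with $n>\Delta\ge1$ and $n\ge3$ has an $\alpha$-approximate MMS
allocation with
\[
\alpha=\frac{c}{2c-1},\qquad\text{where }c=\min\{\chi,\,n-1\}.
\]
\end{theorem}

\begin{proof}
We have $c\ge2$. It is enough to find one safe allocation whose unallocated
items induce a $c$-colorable graph. Extensions preserve this property, so
Lemma~\ref{lem:colors} can then be applied until everyone is served.

\smallskip\noindent\emph{Case 1} ($\chi\le n-1$). The empty allocation will do.

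\smallskip\noindent\emph{Case 2} ($\chi=n$). Take the $n$ parts of any one
agent, join each agent to the parts she accepts, and allocate according to
Lemma~\ref{lem:efm}. The result is safe. At least one whole part is allocated,
so the unallocated items are covered by $n-1=c$ independent sets.
\end{proof}

\subsection{Low Degree}

When $\chi$ is large, $W$ may contain no valuable independent set. However, the
remnants have few neighbors in most of the other parts, if there are many parts
compared to $\Delta$. We can then cut one such part in two and complete each
piece with a remnant.

\begin{lemma}\label{lem:degree}
Let $\alpha=2/3-\gamma$, where $0<\gamma<1/6$. If a safe allocation leaves an
agent $i$ with $s_i\ge\Delta/(3\gamma^2)$ unserved, then it is extendable.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:safe}, and may assume $d\ge1$. By
\eqref{eq:count}, $d(1-\alpha)<k(2\alpha-1)\le k(1-\alpha)$, so $d<k$.

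\smallskip\noindent\emph{Case 1} ($k\ge\Delta/(4\gamma)$). By \eqref{eq:value},
\[
v_i(W)-2d\alpha\ge k(1-\alpha)-d(2\alpha-1)\ge k(2-3\alpha)=3\gamma k
\ge\tfrac34\Delta\ge(\Delta-1)\alpha.
\]
Hence Lemma~\ref{lem:bags} applies with $c=\Delta+1$.

\smallskip\noindent\emph{Case 2} ($k<\Delta/(4\gamma)$). Let $g$ be the number
of depleted parts whose remnants are worth at least $1-\alpha$. These remnants
are worth less than $\alpha$, so $v_i(W)\le(k+d)(1-\alpha)+g(2\alpha-1)$.
Comparing with \eqref{eq:value}, we get $g\ge d\alpha/(2\alpha-1)\ge2d$. Form
$d$ disjoint pairs of such remnants. We handle the pairs in turn, gaining one
accepted set from each.

Let $W',W''$ be the current pair. Define the \emph{loss} of a plain part $P$ as
\[
v_i(P\cap D)+v_i\bigl((W'\cup W'')\cap\Gamma(P)\bigr).
\]
Each item has neighbors in at most $\Delta$ parts, and
$v_i(W'\cup W'')<2\alpha$. Using $1<1/(6\gamma)$, the losses sum to at most
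\[
k\alpha+2\alpha\Delta\le\frac{\Delta}{6\gamma}+\frac{4\Delta}{3}
\le\frac{7\Delta}{18\gamma}.
\]
So at most $7\Delta/(36\gamma^2)$ plain parts have a loss above $2\gamma$. The
number of parts that are depleted, or were chosen for an earlier pair, is at
most $k+2d<3k<\Delta/(8\gamma^2)$. As $7/36+1/8<1/3$, we can choose a plain
part $P$ that is not depleted, was not chosen before, and has a loss of at most
$2\gamma$.

All items of $P$ are worth less than $2/3$, so $P$ splits into sets $P'$ and
$P''$ worth at least $1/3$ each. Indeed, let $P'$ be a single item worth at
least $1/3$ if there is one, and otherwise add items to $P'$ until its value
first reaches $1/3$. Replace the remnant of $P$ by the two sets
\[
(P'\setminus D)\cup\bigl(W'\setminus\Gamma(P)\bigr)
\qquad\text{and}\qquad
(P''\setminus D)\cup\bigl(W''\setminus\Gamma(P)\bigr).
\]
They are disjoint and independent, and each is worth at least
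$1/3+(1-\alpha)-2\gamma=\alpha$. After all $d$ pairs, we have the $s_i-k$ sets
required by Lemma~\ref{lem:extend}.
\end{proof}

\begin{corollary}\label{cor:flexible}
Let $0<\gamma<1/6$ and $s=\lceil\Delta/(3\gamma^2)\rceil$. Suppose that in an
instance with $n>\Delta\ge1$, not necessarily normalized, there are at least
$s$ agents $i$ who each value at most $n-s$ items at $(2/3-\gamma)\mu_i$ or
more. Then there is a $(2/3-\gamma)$-approximate MMS allocation.
\end{corollary}

\begin{proof}
If $|M|<n$, all shares are zero. Otherwise, the agents in the statement have
positive shares, and after the normalization of Lemma~\ref{lem:norm} they have
$s_i\ge s$. So at most $n-s$ agents have $s_i<s$. Each of these has more than
$n-s$ large items, and we can greedily give them one large item each. This
allocation is safe, and repeated use of Lemma~\ref{lem:degree} serves the
others.
\end{proof}

\subsection{Many Agents}

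The remaining difficulty arises when almost all agents have almost $n$ large
items, and yet a few of them must go without one. As we will see, there is then
great freedom in deciding who these few should be. We show that any
sufficiently large group contains $r$ agents who can each keep nearly $1-1/e$
of one of their own parts.

For randomly chosen agents, contention resolution achieves this fraction in
expectation. To achieve it for all $r$ agents at once, we first pass to a
subgroup in which the locations of different items are nearly uncorrelated. The
proof is a potential argument of the kind used in correlation
rounding~\cite{BRS,RT}.

\begin{lemma}\label{lem:cov}
Let the elements $a$ of a finite set have weights $w_a>0$, and let $\lambda>0$.
Suppose that each agent $i$ in a finite nonempty set $Z$ has $r$ subsets
$Q_{i1},\dots,Q_{ir}$, each of total weight at most $1$. Then there is a set
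$X\subseteq Z$ with $|X|\ge2^{-r/\lambda}|Z|$ such that
\begin{equation}\label{eq:cov}
\sum_b w_b\Cov(I_{a\ell},I_{b\ell})^2\le\lambda
\qquad\text{for every element $a$ and every $\ell\in[r]$,}
\end{equation}
where $I_{a\ell}$ is the indicator of $a\in Q_{i\ell}$ for a uniformly random
$i\in X$.
\end{lemma}

\begin{proof}
For nonempty $X\subseteq Z$, let $y_{b\ell}(X)$ be the fraction of agents
$i\in X$ with $b\in Q_{i\ell}$, and let
\[
\Phi(X)=\sum_{\ell=1}^r\sum_b w_b\,y_{b\ell}(X)^2 .
\]
Since $\sum_bw_by_{b\ell}(X)\le1$, we have $0\le\Phi(X)\le r$. Choose $X$ to
maximize $\Phi(X)+\lambda\log_2|X|$. Comparing $X$ with $Z$ gives the bound on
$|X|$.

Fix $a$ and $\ell$, and let $p=y_{a\ell}(X)$. If $p\in\{0,1\}$, the covariances
vanish. Otherwise, split $X$ into $X_1=\{i\in X:a\in Q_{i\ell}\}$ and
$X_0=X\setminus X_1$. By the choice of $X$,
\[
p\,\Phi(X_1)+(1-p)\,\Phi(X_0)-\Phi(X)
\le\lambda\Bigl(p\log_2\frac1p+(1-p)\log_2\frac1{1-p}\Bigr)\le\lambda .
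\]
The left-hand side equals
\[
\sum_{\ell'=1}^r\sum_b w_b\,p(1-p)\bigl(y_{b\ell'}(X_1)-y_{b\ell'}(X_0)\bigr)^2 .
\]
As $\Cov(I_{a\ell},I_{b\ell})=p(1-p)\bigl(y_{b\ell}(X_1)-y_{b\ell}(X_0)\bigr)$,
the terms with $\ell'=\ell$ sum to at least the left-hand side of
\eqref{eq:cov}.
\end{proof}

For integers $r\ge1$ and $q\ge2$, define
\[
K(r,q)=4r^2\cdot2^{\,64r^5(8rq^2)^{3q}} .
\]

\begin{lemma}\label{lem:select}
Let $Z$ be a set of at least $K(r,q)$ agents, where each $i\in Z$ has $r$
pairwise disjoint sets $P_{i1},\dots,P_{ir}$ with $v_i(P_{i\ell})=1$. Then
there are distinct agents $i_1,\dots,i_r\in Z$ and pairwise disjoint sets
$B_\ell\subseteq P_{i_\ell\ell}$ such that $v_{i_\ell}(B_\ell)\ge1-1/e-4/q$ for
all $\ell\in[r]$.
\end{lemma}

\begin{proof}
Let
\[
\theta=8rq^2,\qquad R=\theta^q,\qquad\sigma=\frac1{8r^2R},\qquad
\lambda=\frac{\sigma^2}{R},
\]
so that $K(r,q)=4r^2\,2^{r/\lambda}$. We may assume that $v_{ij}>0$ for all
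$j\in P_{i\ell}$.

\medskip\noindent\emph{Step 1: Common weights.}
Lemma~\ref{lem:cov} needs one weight per element, while agents may value an
item on very different scales. We therefore split each item into copies, one
per scale.

The \emph{level} of a value $x\in(0,1]$ is the integer $h\ge0$ with
$\theta^{-h-1}<x\le\theta^{-h}$. For each item $j$, draw $\rho_j\in[q]$
uniformly and independently, and call the levels
$\rho_j,\rho_j+q,\rho_j+2q,\dots$ the \emph{gaps} of $j$. Agent $i$
\emph{drops} an item $j$ of her sets if the level of $v_{ij}$ is a gap of $j$.

Level $0$ is never a gap, and any other level is one with probability $1/q$.
The value dropped from $P_{i\ell}$ is thus a sum of independent terms, with
mean at most $1/q$. Only items worth at most $1/\theta$ contribute, so the
variance is at most $1/\theta$. By Chebyshev's inequality, the dropped value
exceeds $2/q$ with probability at most $q^2/\theta=1/(8r)$. We can therefore
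fix the $\rho_j$ so that at least half of the agents drop at most $2/q$ from
each of their $r$ sets. We keep only these agents.

A \emph{band} of $j$ is a maximal run of consecutive levels that are not gaps
of $j$. It has at most $q$ levels. A \emph{copy} is a pair consisting of an
item and one of its bands. For each $j\in P_{i\ell}$ that $i$ has not dropped,
let $Q_{i\ell}$ contain the copy $a$ of $j$ whose band includes the level of
$v_{ij}$, and set $v_{ia}=v_{ij}$. We ignore copies that are in no $Q_{i\ell}$.
For each $i$, the sets $Q_{i1},\dots,Q_{ir}$ are disjoint, with values between
$1-2/q$ and $1$. Give a copy $a$ the weight $w_a=\theta^{-h-1}$, where $h$ is
the largest level in its band. Then
\begin{equation}\label{eq:weights}
w_a\le v_{ia}\le Rw_a\qquad\text{for all }a\in Q_{i\ell}.
\end{equation}
A copy is \emph{heavy} if its band includes level $0$, and \emph{light}
otherwise. Heavy copies have weight at least $1/R$, and light copies have value
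at most $1/\theta$.

\medskip\noindent\emph{Step 2: Random selection.}
By \eqref{eq:weights}, each $Q_{i\ell}$ has weight at most $1$.
Lemma~\ref{lem:cov} yields a set $X$ of at least $2r^2$ agents that satisfies
\eqref{eq:cov}. Write $y_{a\ell}=\Ex[I_{a\ell}]$. By disjointness,
$\sum_\ell y_{a\ell}\le1$ for each copy $a$. We distribute the copies among
$r$ positions as follows, making all random choices independently.
\begin{enumerate}
\item For each position $\ell\in[r]$, draw $i_\ell$ uniformly from $X$.
Position $\ell$ \emph{claims} the copies in $Q_{i_\ell\ell}$.
\item For each light copy $a$ and each $\ell\in[r]$, draw a time
$\tau_{a\ell}$. It has density $e^{-y_{a\ell}t}$ for $t\in[0,1]$, and is
$\infty$ with the remaining probability.
\item Give each claimed heavy copy to its lowest-numbered claimant. Give each
light copy to the claimant with the earliest finite time, if there is one.
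\end{enumerate}
We bound the probabilities of three bad events. The first is that some agent is
drawn twice. This has probability at most $\binom r2/|X|\le1/4$.

The second is that some heavy copy is claimed twice. For a heavy copy $a$, the
term $b=a$ of \eqref{eq:cov} gives
$y_{a\ell}(1-y_{a\ell})\le\sqrt{R\lambda}=\sigma$. If $\ell\ne\ell'$, the
smaller of $y_{a\ell}$ and $y_{a\ell'}$ is at most $1/2$, and hence at most
$2\sigma$. So $y_{a\ell}y_{a\ell'}\le2\sigma(y_{a\ell}+y_{a\ell'})$. Each
$Q_{i\ell}$ has at most $R$ heavy copies, so $\sum_{a\text{ heavy}}y_{a\ell}\le
R$. The second event therefore has probability at most
\[
\sum_{\ell<\ell'}\ \sum_{a\text{ heavy}}y_{a\ell}y_{a\ell'}
\le\binom r2\cdot4\sigma R\le\frac14 .
\]

\medskip\noindent\emph{Step 3: The light copies.}
Fix $\ell$ and condition on $i_\ell=i$. Let $S$ be the set of light copies in
$Q_{i\ell}$, and let $F$ be the value to $i$ of those won by position $\ell$.
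For $a\in S$ and $t\in[0,1]$, another position $\ell'$ claims $a$ with a time
below $t$ with probability
\[
y_{a\ell'}\int_0^te^{-y_{a\ell'}u}\,du=1-e^{-y_{a\ell'}t}.
\]
These events are independent for different $\ell'$. So position $\ell$ wins $a$
with probability
\[
\int_0^1e^{-y_{a\ell}t}\prod_{\ell'\ne\ell}e^{-y_{a\ell'}t}\,dt
\ge\int_0^1e^{-t}\,dt=1-\frac1e ,
\]
and $\Ex F\ge(1-1/e)\,v_i(S)$.

We bound $\Var F$ by Lemma~\ref{lem:es}. The independent variables are the
vectors $(\tau_{a1},\dots,\tau_{ar})$ for $a\in S$ and the agents $i_{\ell'}$
for $\ell'\ne\ell$. Changing the vector of $a$ changes $F$ by at most $v_{ia}$,
so the vectors contribute at most $\sum_{a\in S}v_{ia}^2\le1/\theta$ in total.

Now fix everything except $i_{\ell'}$. Let $T$ consist of the copies $a\in S$
that $\ell$ would win if $\ell'$ claimed nothing, and for which
$\tau_{a\ell'}<\tau_{a\ell}$. (Finite times are almost surely distinct.) As a
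function of $i_{\ell'}$, the value $F$ is a constant minus
$\sum_{a\in T}v_{ia}I_{a\ell'}$. By the Cauchy--Schwarz inequality,
$v_i(T)\le1$, \eqref{eq:weights} and \eqref{eq:cov}, its variance is
\[
\sum_{a,b\in T}v_{ia}v_{ib}\Cov(I_{a\ell'},I_{b\ell'})
\le\sum_{a\in T}v_{ia}
\Bigl(\sum_{b\in T}v_{ib}\Cov(I_{a\ell'},I_{b\ell'})^2\Bigr)^{1/2}
\le\sqrt{R\lambda}=\sigma .
\]
Thus $\Var F\le1/\theta+r\sigma$. Since $R\ge q^2$, Chebyshev's inequality
gives
\[
\Pr\Bigl[F<\Bigl(1-\frac1e\Bigr)v_i(S)-\frac1q\Bigr]
\le\frac{q^2}{\theta}+q^2r\sigma\le\frac1{4r}.
\]
This holds for every $i\in X$, and so also without the conditioning. The third
bad event is that some position falls short in this way, and it has probability
at most $1/4$.

\medskip\noindent\emph{Step 4: From copies to items.}
Fix an outcome in which none of the three bad events occurs. The agents
$i_1,\dots,i_r$ are distinct, and each wins all the heavy copies she claims.
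The copies won by $i_\ell$ are therefore worth at least
\[
(1-1/e)(1-2/q)-1/q\ge1-1/e-3/q
\]
to her. Among the agents who won a copy of an item $j$, give $j$ to the one who
values it most. This defines disjoint sets $B_\ell\subseteq P_{i_\ell\ell}$.

Suppose that $i_\ell$ won a copy of $j$, but $j$ goes to $i_{\ell'}$. The two
agents won different copies, so a gap separates their levels, and
$v_{i_\ell j}<v_{i_{\ell'}j}/\theta$. Since $v_{i_{\ell'}}(B_{\ell'})\le1$,
agent $i_\ell$ loses at most $1/\theta$ to each other agent in this way. Her
total loss is at most $r/\theta\le1/q$.
\end{proof}

We can now serve all agents with few plain parts at the outset, leaving the
others to Lemma~\ref{lem:degree}.

\begin{theorem}\label{thm:many}
Let $\Delta\ge1$ and $0<\eps\le1/8$. Every instance with maximum degree
$\Delta$ and at least
\[
n_0(\Delta,\eps)=(300\Delta)^2+K\bigl(300\Delta,\lceil4/\eps\rceil\bigr)
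=2^{(\Delta/\eps)^{O(1/\eps)}}
\]
agents has a $(1-1/e-\eps)$-approximate MMS allocation.
\end{theorem}

\begin{proof}
Let $\alpha=1-1/e-\eps$, $q=\lceil4/\eps\rceil$ and $s=300\Delta$. Then
$\gamma=2/3-\alpha$ satisfies $1/30<\gamma<1/6$, so $s\ge\Delta/(3\gamma^2)$.
Call agent $i$ \emph{flexible} if $s_i\ge s$, and \emph{rigid} otherwise. It is
enough to find a safe allocation that serves every rigid agent, as
Lemma~\ref{lem:degree} can then be applied until everyone is served.

Take a maximal matching of rigid agents to items that are large for them. Let
$L$ be the set of matched items and $U$ the set of unmatched rigid agents. If
$U=\emptyset$, the matching is the desired allocation, so assume
$U\ne\emptyset$.

Each $u\in U$ has more than $n-s$ large items, and by maximality they all lie
in $L$. Let $r=n-|L|$ be the number of agents without an item, that is, the
agents in $U$ and the flexible agents. Then $1\le|U|\le r<s$. Moreover, for
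each $u\in U$, fewer than $s$ items of $L$ fail to be large for $u$. Let $Z$ be
the set of matched agents whose item is large for \emph{every} $u\in U$. Then
\[
|Z|\ge|L|-|U|s\ge n-s^2\ge K(s,q)\ge K(r,q).
\]
Each agent in $Z$ has at least $n-|L|=r$ parts that avoid $L$. Applying
Lemma~\ref{lem:select} to $r$ such parts per agent, we get distinct agents
$i_1,\dots,i_r\in Z$ and disjoint sets $B_1,\dots,B_r\subseteq M\setminus L$
such that $i_\ell$ accepts $B_\ell$. Each $B_\ell$ is independent, being a
subset of a part.

Form a bipartite graph between the $r$ agents without an item and these $r$
sets. Join each agent of $U$ to all the sets, and each flexible agent to those
she accepts. Take the matching of Lemma~\ref{lem:efm}, which covers all of $U$,
and allocate as follows.
\begin{enumerate}
\item A flexible agent matched to $B_\ell$ receives $B_\ell$.
\item If $u\in U$ is matched to $B_\ell$, then $i_\ell$ receives $B_\ell$, and
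$u$ receives the item of $L$ that was matched to $i_\ell$. This item is large
for $u$, because $i_\ell\in Z$.
\item Every other rigid agent receives her matched item of $L$.
\end{enumerate}
All rigid agents are served, and every served agent accepts her bundle. An
unserved agent is flexible and unmatched, so she accepts none of the allocated
sets $B_\ell$. All other allocated bundles are single items. Hence the
allocation is safe.
\end{proof}

\section{Discussion}

For every fixed $\Delta$, Theorem~\ref{thm:colors} keeps the guarantee at or
above $(\Delta+1)/(2\Delta+1)$ for all $n\ge3$ with $n>\Delta$, and
Theorem~\ref{thm:many} brings it to at least $1-1/e-o(1)$ as $n$ grows. What
remains open is whether one constant above $1/2$ works for all $n>\Delta$. By
our results, a sequence of instances showing otherwise would need unbounded
chromatic number, and a number of agents at most exponential in a fixed power
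of $\Delta$.

The threshold in Theorem~\ref{thm:many} is very large, and we have not tried to
optimize it. Its exponential term comes entirely from Lemma~\ref{lem:select},
which makes no use of the graph. A version of that lemma for polynomially many
agents, with any constant above $1/2$, would give a constant above $1/2$ for
all $n\ge\Delta^{O(1)}$.

Finally, no constant guarantee can be achieved in polynomial time for all
degrees, unless $\mathrm{P}=\mathrm{NP}$. To see this, take a graph $H$ of
maximum degree $\Delta$ and any $n>\Delta$. Let all agents value each vertex at
$1$, and add $n-1$ isolated items, each worth as much as all of $H$. Every
maximin share then equals the independence number of $H$, and in any allocation
some agent gets none of the added items. An $\alpha$-approximate MMS allocation
thus contains an $\alpha$-approximate maximum independent set of $H$. For some
$\delta>0$ and all large $\Delta$, finding such a set with
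$\alpha=\Delta^{-\delta}$ is NP-hard~\cite{AFWZ}. This obstacle is absent for
bipartite graphs, where $1/2$ is achievable in polynomial time~\cite{HH}. It
would be interesting to know how close to $2/3$ an efficient algorithm can come
in that case.

\begin{thebibliography}{99}

\bibitem{AS} E.~Aigner-Horev and E.~Segal-Halevi. Envy-free matchings in
bipartite graphs and their applications to fair division. \emph{Information
Sciences} 587, 2022. arXiv:1901.09527.

\bibitem{AFWZ} N.~Alon, U.~Feige, A.~Wigderson and D.~Zuckerman. Derandomized
graph products. \emph{Computational Complexity} 5, 1995.

\bibitem{BRS} B.~Barak, P.~Raghavendra and D.~Steurer. Rounding semidefinite
programming hierarchies via global correlation. In \emph{FOCS}, 2011.

\bibitem{BV} S.~Barman and V.~Viswanathan. Equitable colorings of
vertex-weighted graphs. arXiv:2605.09320, 2026.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration
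Inequalities}. Oxford University Press, 2013.

\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate
competitive equilibrium from equal incomes. \emph{Journal of Political Economy}
119, 2011.

\bibitem{Chiarelli} N.~Chiarelli, M.~Krnc, M.~Milani\v{c}, U.~Pferschy,
N.~Piva\v{c} and J.~Schauer. Fair allocation of indivisible items with conflict
graphs. \emph{Algorithmica} 85, 2023. arXiv:2003.11313.

\bibitem{Equbal} S.~Equbal, R.~Gurjar, A.~Igarashi, Y.~Kumar, P.~Manurangsi,
S.~Nath, R.~Saxena, R.~Vaish and H.~Yoneda. Fair allocation under conflict
constraints. arXiv:2605.09930, 2026.

\bibitem{FG} U.~Feige and V.~Grinberg. Approximate MMS allocations for large
number of agents. arXiv:2611.33051, 2026.

\bibitem{FV} U.~Feige and J.~Vondr\'ak. The submodular welfare problem with
demand queries. \emph{Theory of Computing} 6, 2010.

\bibitem{Haviv} I.~Haviv. Fair allocation under conflict constraints via strong
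colorability. arXiv:2607.01059, 2026.

\bibitem{HM} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering
and packing problems in image processing and VLSI. \emph{Journal of the ACM}
32, 1985.

\bibitem{Hummel23} H.~Hummel. On lower bounds for maximin share guarantees. In
\emph{IJCAI}, 2023.

\bibitem{Hummel} H.~Hummel. Maximin shares in hereditary set systems.
arXiv:2404.11582, 2024.

\bibitem{HH} H.~Hummel and M.~L. Hetland. Fair allocation of conflicting items.
\emph{Autonomous Agents and Multi-Agent Systems} 36, 2022. arXiv:2104.06280.

\bibitem{KPW} D.~Kurokawa, A.~D. Procaccia and J.~Wang. Fair enough:
Guaranteeing approximate maximin shares. \emph{Journal of the ACM} 65, 2018.

\bibitem{LS} E.~Lee and S.~Singla. Optimal online contention resolution schemes
via ex-ante prophet inequalities. In \emph{ESA}, 2018.

\bibitem{LV} Z.~Li and A.~Vetta. The fair division of hereditary set systems.
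\emph{ACM Transactions on Economics and Computation} 9, 2021. arXiv:1812.09561.

\bibitem{MS} E.~Markakis and M.~Samaris. Leveraging matchings in constrained
fair division with a conflict graph. arXiv:2606.13083, 2026.

\bibitem{RT} P.~Raghavendra and N.~Tan. Approximating CSPs with global
cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.

\end{thebibliography}

\end{document}
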